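# The column number of Δ-modular matrices in large rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every Δ, we show that the maximum number of columns of a rank-$r$ Δ-modular matrix is a quadratic polynomial in $r$ once $r$ exceeds a polynomial in Δ. We determine the linear coefficient and the structure of the extremal matrices. For all but finitely many Δ we also determine the constant term. Exact values in large rank were previously known only for $\Delta\le3$.

## 1. Introduction

An integer matrix with $r$ rows and rank $r$ is *Δ-modular* if all its $r\times r$ minors have absolute value at most Δ. The *column number problem* asks how many nonzero columns such a matrix can have. Write $s(\Delta,r)$ for the maximum when the columns are pairwise non-parallel, and $\mathfrak c(\Delta,r)$ when they are only distinct up to sign.

**Previous results.** Heller [H] proved $s(1,r)=\mathfrak c(1,r)=\binom{r+1}2$. Lee, Paat, Stallknecht and Xu [LPSX] showed that
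$$s(\Delta,r)\ge\tbinom{r+1}2+(\Delta-1)(r-1),\qquad \mathfrak c(\Delta,r)\ge\tbinom{r+1}2+(\Delta-1)r,$$
and conjectured that the second bound is sharp. In large rank, both bounds are sharp for $\Delta=2$ [LPSX, OW] and, by Paat, Walsh and Xu [PWX], for $\Delta=3$. Averkov and Schymura [AS] disproved the conjecture for $\Delta\in\{4,8,16\}$. Other values, in particular the primes, are listed as open in [PWX].

For fixed Δ and sufficiently large $r$, the best upper bound is $s(\Delta,r)\le\binom{r+1}2+80\Delta^7r$, due to Paat, Stallknecht, Walsh and Xu [PSWX], improving [GNW]. The best bound uniform in both parameters is $O(\Delta r^2)$, due to Pribytkova, Gribanov, Taletskii and Moiseev [PGTM] and to Kroeker and Lund [KL].

**New results.** Define the nondecreasing function
$$\sigma(\Delta)=\begin{cases}9&\text{if }\Delta\in\{8,9\},\\ \Delta&\text{if }4\mid\Delta\text{ and }\Delta\ne8,\\ \Delta-1&\text{otherwise.}\end{cases}$$

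**Theorem 1.** *There is an absolute constant $C$ with the following property. For every $\Delta\ge1$ there are integers $\kappa_s(\Delta),\kappa_c(\Delta)$, of absolute value at most $(2\Delta)^C$, such that for all $r\ge(2\Delta)^C$,*
$$s(\Delta,r)=\tbinom{r+1}2+\sigma(\Delta)r+\kappa_s(\Delta),\qquad \mathfrak c(\Delta,r)=\tbinom{r+1}2+\sigma(\Delta)r+\kappa_c(\Delta).$$
*In this range, the columns of every extremal matrix point in exactly the directions determined by some set of $r+1+\sigma(\Delta)$ lattice points.*

**Theorem 2.** *There is an absolute constant $\Delta_0$ such that, for $\Delta\ge\Delta_0$ and $r\ge(2\Delta)^C$,*
$$s(\Delta,r)=\binom{r+1}2+(\Delta-1)(r-1)+\begin{cases}r-2&\text{if }\Delta\equiv0\pmod4,\\1&\text{if }\Delta\equiv1\pmod4,\\0&\text{otherwise,}\end{cases}$$
$$\mathfrak c(\Delta,r)=\binom{r+1}2+(\Delta-1)r+\begin{cases}r-1-\Delta/4&\text{if }4\mid\Delta,\\0&\text{otherwise.}\end{cases}$$

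Thus, in large rank, the conjecture of Lee et al. fails for $\Delta=9$ and for every multiple of 4. For every other Δ it holds up to an additive constant. It holds exactly for all but finitely many of those Δ, and so for all large primes.

The function σ comes from a sharp lattice point inequality.

**Theorem 3.** *Let $S\subset\mathbb Z^k$ be a finite set that affinely spans $\mathbb R^k$. If every $k$ vectors of $S-S$ have determinant at most Δ in absolute value, then $|S|\le k+1+\sigma(\Delta)$. Equality is attained for every Δ.*

The proof of Theorem 2 uses compactness and gives no explicit $\Delta_0$. For $\Delta<\Delta_0$, Theorem 1 reduces the constant terms to a finite computation, which we do not carry out.

## 2. Preliminaries and constructions

Let $L$ be a full lattice in a real vector space $V$. Determinants in a rational subspace $U$ are normalized by $L\cap U$. The *contraction* $X/U$ is the image of $X$ in $V/U$, which carries the lattice $L/U$. We abbreviate $X/\mathbb Rb$ to $X/b$. For nonzero $x\in L$, let $g(x)$ be the largest integer with $x/g(x)\in L$. So $x$ is primitive exactly when $g(x)=1$.

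For finite $A\subset L$, let $D(A)$ be the largest absolute determinant of a basis of $\operatorname{span}A$ chosen from $A$, with $D(\{0\})=1$. A *flat* is a subspace spanned by elements of $A$. Block triangular determinants give, for every flat $U$,
$$D(A\cap U)\,D(A/U)\le D(A).\tag{2.1}$$
Hence $D$ does not increase when we pass to a subset or contract a flat. We use Heller's theorem and the following bound of [LPSX]:
$$\mathfrak c(\Delta,r)\le\Delta^2\tbinom{r+1}2.\tag{2.2}$$

The next lemma is the spike argument of [PSWX].

**Lemma 4.** *Let $u$ be primitive. Suppose that the images of $x_0,\dots,x_j\in A$ in $L/u$ satisfy exactly one linear relation up to scaling, with coprime integer coefficients $c_i$. Then $\sum c_ix_i=tu$ with $|t|\le D(A)$. If also $x_i+\lambda_iu\in A$ for all $i$, then $\sum|c_i\lambda_i|\le2D(A)$.*

*Proof.* If $t\ne0$, the $x_i$ are independent and $tu$ is primitive in the lattice they generate. That lattice therefore has index at least $|t|$ in its saturation, so $|t|\le D(A)$. For the second claim, compare the largest and smallest values of $t$ obtained by replacing some $x_i$ by $x_i+\lambda_iu$. ∎

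For nonempty finite $S\subset L$, put
$$\delta(S)=D(S-S),\qquad \nu(S)=|S|-\dim S-1.$$
The inequality in Theorem 3 says that $\nu(S)\le\sigma(\delta(S))$.

Call $A$ *symmetric* if $0\in A=-A$. For such $A$, let $N_c(A)=(|A|-1)/2$, and let $N_s(A)$ be the number of lines spanned by its nonzero elements. The letter $N$ denotes either count.

A *seed* is a pair $(S,A_0)$ of subsets of $\mathbb Z^k$ such that $S$ is full-dimensional, $A_0$ is symmetric, and $D(A_0\cup(S-S))\le\Delta$. Following the constructions in [LPSX, AS], let $v_1,\dots,v_n$ be the standard basis of $\mathbb Z^n$ and set
$$A_n(S,A_0)=A_0\ \cup\ \bigcup_i\pm(v_i+S)\ \cup\ \{v_i-v_j\}_{i,j}\ \subset\ \mathbb Z^k\oplus\mathbb Z^n.$$

**Lemma 5.** *For $n\ge1$, this set has rank $r=k+n$ and satisfies $D\le\Delta$. Moreover,*
$$N=\tbinom{r+1}2+\nu(S)r+\kappa(S,A_0),\quad\text{where}\quad\kappa(S,A_0)=N(A_0)-\tbinom{k+1}2-\nu(S)k.$$

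*Proof.* The count is $\binom n2+n|S|+N(A_0)$. The projection of a basis to $\mathbb Z^n$ is a connected multigraph on $\{0,\dots,n\}$, with loops for the elements of $A_0$. Choose a spanning tree and subtract tree paths from the other $k$ columns. A cycle visits vertex 0 at most once, so each of these columns becomes an element of $A_0\cup(S-S)$. ∎

We take $A_0=S-S$ in the following examples. They prove the sharpness in Theorem 3 and all the lower bounds in Theorem 2.

* The set $\{0,\dots,\Delta\}$ has $\delta=\Delta$, $\nu=\Delta-1$, $\kappa_s=1-\Delta$ and $\kappa_c=0$.
* For $m\ge1$, let $H_m\subset\mathbb Z^2$ have rows $[0,m]$, $[-m,m]$, $[-m,0]$ at heights $-1,0,1$. Its difference set has rows $[-2m,2m]$, $[-2m,m]$, $[-2m,0]$ at heights $0,1,2$. Thus $\delta=\nu=4m$, $\kappa_s=-4m-1$ and $\kappa_c=-m-1$.
* In $H_m$, replace $(0,1)$ by $(m+1,-1)$. The difference rows become $[-2m,2m]$, $[-2m-1,m]$, $[-2m-1,-1]$. Thus $\delta=4m+1$, $\nu=4m$ and $\kappa_s=1-4m$.
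* The 13 vectors $e_i-e_j$ with $1\le i,j\le4$ form a three-dimensional symmetric set with $D=1$. It has $\delta=8$ and $\nu=9$.
* The 12 lattice points with $0\le x,y\le3$ and $1\le x+y\le4$ have $\delta=\nu=9$.

## 3. Proof of Theorem 3

### 3.1. Counting residue classes

Let $P=-P$ be a full-dimensional polytope. A *maximum basis* is a basis contained in $P$ of largest absolute determinant. By multilinearity, some maximum basis consists of vertices. A *maximum lattice* is a lattice Λ generated by a maximum basis. We use three immediate facts.

* Every basis in $\Lambda\cap P$ is a maximum basis and generates Λ.
* If $b$ belongs to a maximum basis, then $b$ and any lifts to $P$ of a maximum basis of $P/b$ form a maximum basis.
* In the coordinates of a maximum basis,
$$\text{every minor of a matrix with columns in }P\text{ has absolute value at most }1.\tag{3.1}$$

Counting modulo a maximum lattice is an idea of [AS]. We need to choose the lattice carefully. Call it *good* if every nonzero point of $\Lambda\cap P$ is a vertex of $P$.

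**Lemma 6.** *A good maximum lattice exists.*

*Proof.* We use induction on the dimension. Let $b$ be a vertex in a maximum basis, write $V=\mathbb Rb\oplus\bar V$, and let $\bar\Lambda$ be good for $P/b$. Let $\bar M$ be the set of nonzero points of $\bar\Lambda\cap(P/b)$. The fibre of $P$ over $v\in\bar M$ is a face $v+[\alpha_v,\beta_v]b$.

Consider the finite set of linear forms $f$ on $\bar V$ that satisfy $f(v_i)\in\{\alpha_{v_i},\beta_{v_i}\}$ on some basis $(v_i)$ in $\bar M$. Choose an extreme point $f$ of its convex hull, with such a basis. Suppose that $\alpha_v<f(v)<\beta_v$ for some $v\in\bar M$. Exchange $v$ into the basis and change the value at $v$ to $\alpha_v$ or to $\beta_v$, keeping the other values. This gives two forms of our set with $f$ strictly between them, a contradiction.

Let Λ be generated by the maximum basis consisting of $b$ and the vectors $v_i+f(v_i)b$. On the fibre over $v\in\bar M$, the $b$-coordinate ranges over a subinterval of $[-1,1]$ whose interior avoids 0. So a point of Λ in this fibre is an endpoint, and hence a vertex. Over 0 we get only $0$ and $\pm b$. ∎

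Now let $S\subset L$ be full-dimensional, with $k=\dim S$ and $\delta=\delta(S)$. Let Λ be good for $P=\operatorname{conv}(S-S)$. Then $G=L/\Lambda$ has order δ. Let μ be the number of classes of $G$ that $S$ misses. Let $k+\eta$ be the number of pairs $\pm b$ of nonzero points of $\Lambda\cap P$. Heller's theorem gives $\eta\le\binom k2$.

A vertex of $P$ is the difference of exactly one ordered pair of points of $S$. A class containing $j\ge1$ points of $S$ therefore accounts for $\binom j2\ge j-1$ of the pairs $\pm b$. Hence $|S|\le\delta-\mu+k+\eta$, that is,
$$\nu(S)\le\delta-1+\eta-\mu.\tag{3.2}$$

If a primitive vertex $b$ of $P$ belongs to a maximum basis, then contracting $b$ identifies exactly one pair of points of $S$ and preserves δ and ν. Call $S$ *reduced* if there is no such vertex. It suffices to prove Theorem 3 for reduced sets.

A *frame* is a triple $(S,\Lambda,M)$ in which $S$ is reduced, Λ is a maximum lattice, and $M\subset\Lambda\cap(S-S)$ is a spanning set of pairwise non-parallel vectors, none of them primitive in $L$. We do not require Λ to be good. Define μ as before and put $\eta=|M|-k$. A good lattice of a reduced set gives a frame, so by (3.2) it remains to prove the following.

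**Proposition 7.** *Every frame satisfies $\eta-\mu\le\sigma(\delta)-\delta+1$.*

Contracting $b\in M$ and removing zero and parallel copies from $M/b$ gives another frame. Indeed, a vertex in a maximum basis of $P/b$ lifts to such a vertex of $P$, so it is not primitive.

Let $G_b\le G$ be generated by $b/g(b)$. It has order $g(b)\ge2$, and these subgroups form a direct sum for independent elements $b\in M$. Each class missed by the contraction gives a whole coset of $G_b$ missed by $S$.

Since $M$ is unimodular in Λ, we have $\eta\le\binom k2$, and a plane contains at most three elements of $M$. By Lemma 4, the three-element planes through $b$ are independent modulo $b$. So contraction lowers η by at most $k-1$.

Call $b\in M$ *useful* if its contraction has $\eta\ge1$. If $\eta\ge1$, at least $k-2$ elements are useful: take $k+1$ spanning elements of $M$ and discard their three-element circuit if they have one.

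Proposition 7 is trivial when $\eta=0$, so we assume $\eta\ge1$.

### 3.2. Dimension two

Here $M=\{d_0,d_1,d_2\}$, with signs chosen so that $\sum d_i=0$. The forms $\det_\Lambda(d_i,\cdot)$ sum to zero and have width 1 on $S$, and $P=\operatorname{conv}\{\pm d_i\}$. Shift these forms to affine coordinates $y_i$ with minimum 0 on $S$, and write $y_0+y_1+y_2=1+a$.

The endpoints of the $d_i$ are the permutations of $(a,1,0)$. So $0\le a\le1$, and $Q=\operatorname{conv}S$ is the possibly degenerate hexagon $0\le y_i\le1$. The lattice Λ consists of the integer vectors with sum zero. A point of $Q$ that is not a vertex has at most one integer coordinate, so it is congruent to no other point of $Q$.

Consider the two open triangles
$$\{(f_0,1+f_1,f_2):f_i>0,\ \textstyle\sum f_i=a\},\qquad\{(1-f_0,-f_1,1-f_2):f_i>0,\ \textstyle\sum f_i=1-a\}.$$
Summing fractional parts shows that none of their points is congruent to a point of $Q$. Their vertices lie in $L$, and their edges are $\pm ad_i$ and $\pm(1-a)d_i$ respectively.

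If $\mu=0$, neither triangle has an interior lattice point. A nondegenerate lattice triangle with this property is unimodularly equivalent to $\operatorname{conv}\{0,me_1,e_2\}$ or $\operatorname{conv}\{0,2e_1,2e_2\}$; see [BN]. With $n=\min g(d_i)\ge2$, it follows that $an,(1-a)n\in\{0,1,2\}$. So $\mu=0$ leaves three types:

* **(i)** $n\in\{2,3\}$, $L=\frac1n\Lambda$, and $Q$ has exactly three edges of lattice length 2.
* **(ii)** $a=\frac12$ and $L=\frac14\Lambda$.
* **(iii)** $a=\frac12$, $(g(d_0),g(d_1),g(d_2))=(2m,2,2)$ after relabelling, and $\delta=4m$.

In each type, $4\mid\delta$ or $\delta=9$. This proves Proposition 7 for $k=2$.

### 3.3. Dimension three

Let $b$ be useful and put $g=g(b)$. Use the notation of §3.2 for the contraction by $b$. Measure lengths parallel to $b$ in units of $b/g$. Let $\ell(p)$ and $\lambda(d)$ be the fibre lengths of $\operatorname{conv}S$ and of $P$. Then $\lambda(p-q)\ge\ell(p)+\ell(q)$, with equality when $p-q$ is a vertex of $P/b$.

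Suppose that $x,y,z\in P/b$ sum to zero and $|\det_{\Lambda/b}(x,y)|=\theta>0$. By (3.1), any three lifts to $P$ sum to $tb$ with $|t|\le1/\theta$. Hence
$$\lambda(x)+\lambda(y)+\lambda(z)\le2g/\theta,\qquad\text{and in particular}\quad\sum\lambda(d_i)\le2g.\tag{3.3}$$
Also, every vertex of $P$ over the boundary of $P/b$ belongs to a maximum basis, so it is not primitive.

**Lemma 8.** *We have $\mu\ge1$. If the contraction misses a class, then $\mu\ge g$. If it has type (i), then $\mu\ge2g-3$. If it has type (ii) or (iii), then $\mu\ge g-1-\lambda(d_i)$ for each $i$.*

*Proof.* There are $g$ classes above each class of the contraction. This settles the case where the contraction misses a class. Above a lattice point $p\in Q$ that is not a vertex, $S$ meets at most $\ell(p)+1$ of the $g$ classes.

*Type (i).* Since $n\le3$, the lattice points in the relative interiors of the edges of $P/b$ are primitive. So no vertex of $P$ lies over them. The face of $P$ over an edge is therefore bounded above and below by single segments. The same holds for its Minkowski summands, so ℓ is affine along each edge of $Q$. The midpoints $p_i$ of the three edges of length 2 thus satisfy $\sum\ell(p_i)=\frac12\sum\lambda(d_i)\le g$. Hence $\mu\ge3g-(g+3)=2g-3\ge1$.

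In types (ii) and (iii), the two vertices of $Q$ with difference $d_i$ are the only points of $Q$ in their class. At most $\lambda(d_i)+2$ points of $S$ lie above them. Two of these are congruent, because $d_i$ lifts to an element of $\pm M$. This gives $\mu\ge g-1-\lambda(d_i)$. It remains to exclude $\mu=0$ in these two types.

*Type (ii).* The six edge midpoints of $Q$ are lattice points. The differences of opposite midpoints satisfy (3.3) with $\theta=3/4$. So the six fibres have total length at most $8g/3<6(g-1)$, and a class is missed.

*Type (iii).* If $\mu=0$, then $\lambda(d_i)\ge g-1$ for all $i$, so $g\le3$. When $g(d_i)=2$, both ends of the fibre over $d_i$ lie in $2L$, so $\lambda(d_i)$ is even. For $g=2$ this gives $\sum\lambda(d_i)\ge5$, contradicting (3.3).

For $g=3$ we have $\sum\lambda(d_i)=2g$, so the three upper ends sum to $b$. If $m=1$, this gives $b\in2L$, which is false. If $m\ge2$, the two edges of $Q$ parallel to $d_0$ contain lattice points $p,q$ that are not vertices. Then $\ell(p),\ell(q)\ge2$. The two ends of the fibre over $p-q$, together with a lift of $d_0$, have Λ-determinant at least $4/3$. This contradicts (3.1). ∎

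Since $\eta\le3$ and $\mu\ge1$, two statements remain to be proved for $k=3$.

*If $4\nmid\delta$ and $\eta\ge2$, then $\mu\ge3$.* There are at least two useful elements, because deleting one leaves a spanning set of at least four elements. At most one element of $M$ has even $g(b)$, so we may choose a useful $b$ with $g\ge3$. Types (ii) and (iii) are excluded, and Lemma 8 gives $\mu\ge3$.

*If $\eta=3$ and $\mu=1$, then $\delta=8$.* A simple regular matroid of rank three with six elements is $M(K_4)$, and its unimodular representation is unique [O]. So we may take
$$V=\{x\in\mathbb R^4:\textstyle\sum x_i=0\},\qquad\pm M=\{e_i-e_j:i\ne j\}.$$
By (3.1), $|\sum_{i\in I}x_i|\le1$ on $P$ for all $I$. Hence $P=\{\|x\|_1\le2\}$.

Every $b\in M$ is useful, and no contraction misses a class. The root orthogonal to $b$ projects to some $\pm d_i$ with $\lambda(d_i)=0$. Lemma 8 therefore gives $g(b)=2$ for all $b$, so $\frac12\Lambda\subset L$. If some contraction has type (i), then $n=2$ and $\delta=8$.

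Otherwise all six contractions have $a=\frac12$. Let $c_i$ and $c_{ij}$ be the midpoints of the ranges of $x_i$ and $x_i+x_j$ on $S$. The conditions $a=\frac12$ say that $c_{ij}=c_i+c_j$. Since $c_{12}+c_{34}=0$, we get $c\in V$ and $S\subset c+\frac12P$.

For any coset of Λ in $V$, its points in $P$ represent at most seven classes modulo $2\Lambda$. For Λ itself, these points are 0 and six pairs of roots. For a coset with $j\ge2$ non-integer coordinates, at most $\binom j{\lfloor j/2\rfloor}$ points of $P$ have all their integer coordinates zero. Every other point has exactly one nonzero integer coordinate, whose position and sign determine the point. This gives at most $\binom j{\lfloor j/2\rfloor}+2(4-j)\le6$ points.

So $S$ misses a class in every coset of $\frac12\Lambda$ in $L$. Thus $\delta/8\le\mu=1$, as required.

### 3.4. Higher dimensions

We first show that $\mu\ge2^{k-2}-1$ whenever $k\ge3$ and $\eta\ge1$. Lemma 8 is the case $k=3$. For $k\ge4$, take two useful elements $b,b'$. Induction gives $\mu\ge2^{k-2}-2$. If equality held, both $G_b$ and $G_{b'}$ would have order 2, and the set of missed classes would be invariant under both. Then $4\mid2^{k-2}-2$, which is false.

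This proves $\mu\ge\eta$ when $k\ge6$, when $k=5$ and $\eta\le7$, and when $k=4$ and $\eta\le3$.

If $k=4$ and $\eta\ge4$, every $b\in M$ is useful and gives a missed coset of $G_b$. Two such cosets share at most one class, so
$$\tbinom\mu2\ge\sum_{b\in M}\tbinom{g(b)}2\ge4+\eta.$$
Hence $\mu\ge5$. If $\mu<\eta$, then $\eta=6$, $\mu=5$ and all $g(b)=2$. In that case $4\mid\delta$, as required.

If $k=5$ and $\eta\ge8$, any contraction has $\eta\ge4$, so $\mu\ge2\cdot5\ge\eta$.

This proves Proposition 7 and Theorem 3. ∎

## 4. Proof of Theorem 1

Fix Δ and write $\sigma=\sigma(\Delta)$. Call a full-dimensional set $S$ *optimal* if $\delta(S)\le\Delta$ and $\nu(S)=\sigma$. Call a seed optimal if its set $S$ is. By Theorem 3, an optimal set contains every lattice point of its convex hull. It also has $\delta(S)>\Delta/2$, since $\sigma(\lfloor\Delta/2\rfloor)<\sigma$ for $\Delta\ge2$.

A quantity is *small* if it is at most $(2\Delta)^{O(1)}$, with an absolute implied constant. We write $O_*(x)$ for at most a small multiple of $x$. Throughout this section, $A$ is symmetric, of full rank $r$, with $D(A)\le\Delta$.

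**Lemma 9.** *If $W$ is a flat of small dimension, then $|A|-|A/W|=O_*(r)$.*

*Proof.* It suffices to treat $W=\mathbb Rb$. Let $X$ be the set of nonzero elements of $A/b$ with at least two preimages. By Lemma 4, circuits of $X$ have at most $2\Delta$ elements. By (2.2), fibres and parallel classes are small. So it suffices to show that $X$ has $O_*(r)$ parallel classes.

Keep one element of each class. If the resulting set is independent, we are done. Otherwise take a largest circuit $Z$ and an element $e\in Z$. If $x,y$ become parallel modulo $e$, then they lie in $\operatorname{span}Z$, since otherwise $(Z\setminus e)\cup\{x,y\}$ would be a larger circuit. By (2.2), contracting $e$ therefore loses only a small number of classes. It also preserves the bound on circuits, so induction on the rank finishes the proof. ∎

Call $A$ *$t$-unimodular* if $D(A\cap U)=1$ for all flats $U$ of dimension at most $t$. Contracting a flat of dimension $j$ leaves such a set $(t-j)$-unimodular. As in the stack argument of [GNW, PSWX], (2.1) shows that any $A$ becomes $t$-unimodular after contracting a suitable flat of dimension at most $t\log_2\Delta$.

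For nonzero $b\in A$, a *triangle at $b$* is an unordered pair $\{x,b-x\}\subset A\setminus\mathbb Rb$. Let $\tau(b)$ be their number. Relative to a flat $W$, call $b\in A\setminus W$ *light* if it is the only preimage in $A$ of its image.

**Lemma 10.** *If $A/W$ is 2-unimodular and $b$ is light, then $N(A)-N(A/b)=1+\tau(b)$. Every triangle at $b$ projects to a triangle of $A/W$.*

*Proof.* The only elements of $A$ that project to nonzero multiples of the image of $b$ are $\pm b$. Let Π be a two-dimensional flat through $b$.

If $\Pi\cap W=0$, then $A\cap\Pi$ embeds in a unimodular plane. So it is $\{0,\pm b,\pm x\}$ or $\{0,\pm b,\pm x,\pm(b-x)\}$. Only the second case contains a triangle, and only it loses an element besides $b$. If $\Pi\cap W\ne0$, all elements of $A\cap\Pi$ other than $\pm b$ lie in $W$. Then there is no triangle and no further loss. ∎

**Proposition 11.** *There is a small $r_1$ with the following property. Suppose that $r\ge r_1$, $N(A)\ge\binom{r+1}2$, and $N(A)-N(A/b)\ge r+\sigma$ for all nonzero $b\in A$. Then $A$ is unimodularly equivalent to $A_n(S,A_0)$ for an optimal seed of small dimension.*

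*Proof.* Put $t=6\Delta+3$. We take $r$ large compared with the finitely many small quantities below.

**Step 1: many elements have triangles spanning almost everything.** Choose $W_0$ of small dimension such that $\bar A=A/W_0$ is $t$-unimodular. The triangles at any nonzero $\bar b\in\bar A$ are independent modulo $\bar b$. Indeed, a circuit among them has size at most $2\Delta$ by Lemma 4. It then lies in a unimodular flat, so it has size at most 2 by Lemma 4 again. But a unimodular plane contains at most one triangle at $\bar b$. In particular, $\tau(\bar b)\le r$.

By Lemma 9, all but $O_*(r)$ elements of $A$ are light. So there are at least $r^2/2$ light elements, and each has $\tau(b)\ge r-1$ by Lemma 10.

A given $x\in A$ belongs to a triangle at no more than $2r$ light elements $b$, because $\bar b$ then belongs to a triangle at $\bar x$. Hence only $O_*(r^2)$ triangles at light elements have a member that is not light. The other triangles at $b$ project injectively. By averaging, there is a small $K$ such that at least $r^2/4$ light elements $b$ satisfy $\tau(\bar b)\ge r-K$.

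**Step 2: a graph.** Enlarge $W_0$ to a flat $W_1$ of small dimension such that $A/W_1$ is $(K+t+1)$-unimodular. By (2.2), one of the elements $b$ just found lies outside $W_1$. In $A/W_1$, the images of $b$ and of its triangles from Step 1 span a subspace of codimension at most $K$. Contract a complementary flat. The result $A'$ is $(t+1)$-unimodular and has a basis $b,x_1,\dots,x_n$ with all $x_i-b\in A'$.

Write $z\in A'$ as $\sum z_ix_i$ modulo $b$. By Lemma 4, at most $2\Delta$ of the $z_i$ are nonzero. So $b$ and the corresponding $x_i$ span a unimodular flat. Within it, Cramer's rule gives $z_i\in\{0,\pm1\}$, and Lemma 4 gives $\sum|z_i|\le2$.

Contract $b$ as well. We obtain a flat $W_2$ of small dimension such that $A/W_2$ is $t$-unimodular, contains a basis $e_1,\dots,e_n$, and lies in $\{0,\pm e_i,\pm e_i\pm e_j\}$. The vectors $e_i+e_j$ and $e_i-e_j$ cannot both occur. So the vectors with two nonzero entries define a simple graph on $\{1,\dots,n\}$.

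By Lemma 9, this graph has $O_*(r)$ non-edges. Hence all but a small number of its vertices have degree at least $2n/3$. Call these vertices *high*.

**Step 3: making all edges light.** Choose a basis of $W_2$ from $A$, and let the $U_j$ be the hyperplanes of $W_2$ obtained by omitting one basis vector. If an edge has two preimages in $A$, they stay distinct modulo some $U_j$.

Suppose that this happens, for the same $j$, on $2\Delta+1$ disjoint edges with high ends. Using common neighbours, join these edges into a cycle of length $t$. Its edge vectors are dependent, since otherwise they would have determinant $\pm2$ relative to the $e_i$. So they form a circuit. This contradicts Lemma 4 in $A/U_j$.

Consequently, the edges with high ends and several preimages contain only small matchings. A small set of vertices therefore covers all these edges and includes all vertices that are not high. Contract the corresponding $e_i$.

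We obtain a flat $W$ of small dimension $k$. The set $A/W$ consists of $0$, the $\pm e_i$, and the edges of the graph induced on the remaining vertices. Denote their number by $n=r-k$. This set embeds in $A/W_2$, there is no isolated vertex, and every edge has a unique preimage, which is light relative to $W_2$.

**Step 4: the vertex fibres.** Let $F_i\subset A$ be the fibre over $e_i$ modulo $W$. Consider a basis of $W$ consisting of elements of $A\cap W$ and of differences $d_i\in F_i-F_i$ with distinct indices $i$. Its determinant is at most Δ in absolute value. Indeed, replacing each difference by its two endpoints gives an independent subset of $A$ whose determinant is at least as large.

Call a vector *popular* if it lies in $F_i-F_i$ for at least $k$ indices $i$. By the observation just made, $A\cap W$ together with all popular vectors has $D\le\Delta$. Call $i$ *typical* if all of $F_i-F_i$ is popular.

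For each atypical $i$, choose an unpopular $d_i\in F_i-F_i$. The same observation gives $D((A\cap W)\cup\{d_i\}_i)\le\Delta$. By (2.2), the number of distinct $d_i$ is small, and each occurs fewer than $k$ times. So the number of atypical vertices is small. For typical $i$, Theorem 3 gives
$$|F_i|\le\dim F_i+1+\sigma\le k+1+\sigma.$$

**Step 5: equality.** Fix a typical vertex $i$. Choose the signs of the $e_j$ so that the edges at $i$ are $e_j-e_i$, with preimages $b_j$. Put $b_i=0$. A triangle at $b_j$ either lies over $\{e_j,-e_i\}$ or uses a third vertex, and each third vertex gives at most one. By Lemma 10, applied with $W_2$,
$$r+\sigma\le1+\tau(b_j)\le1+(n-2)+|(F_i+b_j)\cap F_j|\le r+\sigma.$$

So equality holds throughout, for every edge at $i$. It follows that $i$ is adjacent to all other vertices and that all $b_j-b_l$ lie in $A$. Moreover $\dim F_i=k$, $\nu(F_i)=\sigma$, and $F_j=F_i+b_j$ for every typical $j$.

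Enlarge $W$ to $W'$ by contracting the atypical vertices. The fibre over a typical $j$ is now $b_j+F'$, where $F'=F_i\cup\{-b_l:l\text{ atypical}\}$. This set affinely spans a translate of $W'$ and has $\nu(F')=\sigma$.

Choose $f\in F_i$ and put $S=F'-f$, $v_j=b_j+f$ and $A_0=A\cap W'$. Then $A$ has the required form. There are at least $\dim W'$ typical vertices, so the observation in Step 4 shows that $(S,A_0)$ is a seed.

Finally, let $h$ be the index of $(L\cap W')\oplus\bigoplus_j\mathbb Zv_j$ in $L$. The same endpoint construction gives a basis in $A$ of determinant $h\,\delta(S)$. Since $\delta(S)>\Delta/2$, we have $h=1$. ∎

*Proof of Theorem 1.* Write the maximum of $N$ in rank $r$ as $\binom{r+1}2+\sigma r+\kappa(r)$. For $r\ge r_1$, every extremal $A$ satisfies one of two alternatives.

1. Some contraction loses fewer than $r+\sigma$ elements. Then $\kappa(r)<\kappa(r-1)$.
2. $A$ comes from an optimal seed of small dimension. Then Lemma 5 gives $\kappa(r')\ge\kappa(r)$ for all $r'\ge r-1$.

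Thus the integer sequence $\kappa(r)$ decreases strictly until the second alternative occurs. From then on it is constant, and the first alternative never occurs again. By (2.2), $\kappa(r_1)$ has a small upper bound. The examples of §2 give $\kappa(r)\ge-3\sigma$. So the sequence stabilizes after a small number of steps, and its final value is
$$\kappa(\Delta)=\max\{\kappa(S,A_0):(S,A_0)\text{ an optimal seed}\}.\tag{4.1}$$

For an optimal seed and a primitive vector $v$, put $m_v=|S|-|S/v|=|S\cap(S+v)|$. If $gv\in A_0$ with $g\ge1$, then $\delta(S/v)\le\Delta/g$ by (2.1). Since $\nu(S/v)=\sigma+1-m_v$, Theorem 3 gives
$$m_v\ge1+\sigma(\Delta)-\sigma(\lfloor\Delta/g\rfloor)\ge1.\tag{4.2}$$
So every direction of $A_0$ is determined by $S$. For a seed attaining (4.1), every direction determined by $S$ occurs in $A_0$, since it could otherwise be added. The directions of an extremal $A$ are therefore exactly those determined by the $r+1+\sigma$ points of $S\cup\{-v_1,\dots,-v_n\}$. ∎

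## 5. Proof of Theorem 2

We evaluate (4.1) for large Δ. Assume $\Delta>10$ and put $\epsilon=\Delta-\sigma$. Thus $\epsilon=0$ if $4\mid\Delta$, and $\epsilon=1$ otherwise. An optimal set $S$ of dimension $k$ has $\delta(S)\ge\Delta-1$. By (3.2), it misses at most $\binom k2$ classes modulo a good lattice.

An *apex* of $S$ is a point outside the affine hull of the other points. Deleting all apexes leaves the *core* of $S$, which is the union of its affine circuits. The core is optimal in its own affine hull.

For a primitive vector $u$, put $T=S/u$. The fibre over $t\in T$ consists of $\ell_t+1$ consecutive lattice points, and
$$m_u=\sum_t\ell_t=\sigma+1-\nu(T).$$
Call $S$ a *prism* if $\nu(T)=0$ for some $u$. These are the Lawrence prisms of [BN], and they give the partition examples of [PWX].

In a prism, order the fibres cyclically and take the differences from the bottom of each fibre to the top of the next. These differences sum to $m_uu$, so Lemma 4 gives $m_u\le\Delta$. Hence optimal prisms have $\epsilon=1$ and $m_u=\Delta$.

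### 5.1. Classification of optimal sets

**Lemma 12.** *For fixed $k$ and sufficiently large Δ, every optimal set of dimension $k$ has a primitive direction $u$ with $\nu(S/u)\le1$.*

*Proof.* Take a sequence of counterexamples with $\Delta\to\infty$. Use coordinates given by a maximum basis of a good lattice, so that $S$ lies in a translate of $[0,1]^k$. Along a subsequence, the indicator functions of the dual lattices $L^*\subset\mathbb Z^k$ converge pointwise to that of a subgroup $R$. Eventually $R\subset L^*$. Since $[\mathbb Z^k:L^*]=\delta(S)\to\infty$, the rank of $R$ is less than $k$.

Suppose that the rank is at most $k-2$. Then two coordinate forms are independent modulo $\mathbb RR$. By Weyl's criterion, the image of $L/\mathbb Z^k$ in the corresponding two-dimensional torus becomes equidistributed. As $S$ misses only boundedly many classes, its projection approaches all four corners of its unit square. The two diagonals give a minor tending to 2, contrary to (3.1).

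So $R$ has rank $k-1$. Let $u$ be primitive in $L\cap R^\perp$. Eventually $L^*\cap\mathbb RR=R$, because $R$ has finite index in $\mathbb Z^k\cap\mathbb RR$. Thus $L/u$ is a fixed lattice. The sets $T=S/u$ have bounded diameter, so we may assume that $T$ is fixed up to translation.

For $w\in\mathbb R_{\ge0}^T$, define
$$\Gamma(w)=\max\ \tfrac12\sum_{i=1}^k|c_i|\,(w_{t_i}+w_{t_i'}).$$
The maximum is over all $t_i,t_i'\in T$, and the $c_i$ are the maximal minors of the $k$ vectors $t_i-t_i'$ in $L/u$. Expanding determinants along the $u$-coordinate gives $\Gamma(\ell)\le\Delta=\sum\ell_t+O(1)$.

Normalizing and passing to a limit shows that the rational polyhedral cone $\{w\ge0:\Gamma(w)\le\sum w_t\}$ is nonzero. Choose $w$ in it with even integer entries and $\sum w_t>10$. The set
$$S'=\{(x,t)\in\mathbb Z\times T:|x|\le w_t/2\}$$
has $\delta(S')=\Gamma(w)\le\sum w_t$ and $\nu(S')=\sum w_t+\nu(T)-1$. Theorem 3 gives $\nu(T)\le1$, a contradiction. ∎

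Suppose now that $\nu(T)=1$. Let $\sum a_tt=0$ be the affine relation of $T$, with coprime integer coefficients. Let $p,z,q$ be the total lengths of the fibres with $a_t>0$, $a_t=0$ and $a_t<0$ respectively. Let $\gamma_t$ be the midpoint of the fibre over $t$, and write $\sum a_t\gamma_t=\omega u$.

**Lemma 13.** *After a sign change, the nonzero $a_t$ are $(1,1,-1,-1)$, the* square case, *or $(1,1,-2)$, the* three-row case. *Let $p'$ be the absolute difference of the lengths of the two positive fibres. Define $q'$ likewise, with $q'=0$ in the three-row case. Then*
$$p+q+z=\Delta-\epsilon,\qquad \max(p,q)+z\le\Delta/2,\qquad|\omega|+z+\tfrac12(p'+q')\le\epsilon.\tag{5.1}$$
*Moreover $\delta(T)\ge2$, and the core of $S$ has dimension at most 4.*

*Proof.* Let $\alpha\ge2$ be the sum of the positive $a_t$, and let $Y=\{t:a_t\ge0\}$. The edges of spanning trees on $Y$ and on $T\setminus Y$ generate a sublattice of index α in the lattice generated by $T-T$. In particular $\delta(T)\ge2$.

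Take the bottom-to-top cycle through the fibres of $Y$, and lift a spanning tree on $T\setminus Y$. The resulting determinant is at least $\alpha(p+z)$ in absolute value. So $\alpha(p+z)\le\Delta$, and similarly $\alpha(q+z)\le\Delta$. Since $p+q+z=\sigma$, this forces $\alpha=2$ and gives the two coefficient patterns.

Next, order $T$ along a path, with the positive points first and the negative points last. Among two fibres of the same nonzero sign, put the shorter at the end of the path. The relation among the path edges has the partial sums of $a$ as its coefficients. Apply Lemma 4 to the extreme lifts of these edges. This gives
$$|\omega|+p+q+2z+\tfrac12(p'+q')\le\Delta,$$
which is the last inequality of (5.1). Finally $z\le1$, so the core meets at most five fibres. ∎

**Lemma 14.** *Reduced optimal sets have dimension bounded by an absolute constant.*

*Proof.* Take a maximum basis $b_1,\dots,b_k$ of a good lattice, and put $h_i=\lfloor g(b_i)/2\rfloor/g(b_i)\in[\frac13,\frac12]$. Of the $2^k$ classes $\sum_{i\in I}h_ib_i$, at least $2^k-\binom k2\ge2^{k-1}$ are represented in $S$.

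On these representatives, each coordinate takes at most three values, spaced at least $\frac13$ apart. Using two thresholds per coordinate, encode each representative by two binary vectors. One of the two resulting families has at least $2^{(k-1)/2}$ members.

By the Sauer–Shelah lemma [S], a family of more than $\sum_{j<16}\binom kj$ binary vectors realizes all patterns on some 16 coordinates. So for large $k$, the projection of $\operatorname{conv}S$ to some 16 coordinates contains a cube of side $\frac13$. A Hadamard matrix of order 16 then gives a minor $(4/3)^{16}$, contrary to (3.1). ∎

**Proposition 15.** *For sufficiently large Δ, the core of every optimal set is a prism or is as in Lemma 13.*

*Proof.* Let $k_1\ge10$ exceed the bound in Lemma 14. Take Δ so large that Lemma 12 holds in all dimensions up to $k_1$. This handles cores of dimension at most $k_1$. Note that a set whose core is a prism is itself a prism.

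We proceed by induction on $\dim S$, assuming that the core of $S$ has dimension greater than $k_1$. Then $S$ is not reduced. So some difference $b=x-y$ has an optimal contraction $\bar S=S/b$ that identifies only $x$ and $y$.

Affine relations project from $S$ to $\bar S$, and they lift back using $b=x-y$. Hence such a contraction lowers the dimension of the core by 0, 1 or 2. By induction, $\bar S$ is a prism, say with direction $\bar u$. It has at least $k_1-1$ fibres of positive length.

Choose two of these fibres that avoid the image of $x$. Let $c\in S-S$ join the preimages of the top of one and the bottom of the other. Contracting $c$ in $\bar S$ concatenates the two fibres and identifies only one pair. The same contraction in $S$ also identifies only one pair, so $S'=S/c$ is optimal. The prism $S'/b$ has a core of dimension at least $k_1-2>4$, and hence so does $S'$. By induction, $S'$ is a prism.

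So $S'$ has Δ pairs with a common difference $v$. Their images are Δ distinct pairs in $S'/b$. In this prism, a vector not parallel to $\bar u$ joins at most one pair of fibres, so it occurs at most $\Delta/2+1$ times. Proper multiples of $\bar u$ occur fewer than Δ times. The images are therefore exactly the Δ unit steps in direction $\bar u$.

Lift these pairs to pairs of $S$ lying over the unit steps of $\bar S$. Their differences lie in the plane over $\mathbb R\bar u$, which meets $\mathbb Rc$ only in 0. They agree modulo $c$, so they are equal. Thus $S$ has a direction $u$ with $m_u\ge\Delta=\sigma+1$, and $S$ is a prism. ∎

### 5.2. Counting

In (4.1) we may assume that $S$ equals its core. To see this, delete an apex and intersect $A_0$ with the direction space of the remaining points. A discarded element $gv$ has $m_v\le1$, so (4.2) forces $g=1$ and $m_v=1$. Thus $N(A_0)$ falls by at most $|S|-1=k+\sigma$, and κ does not decrease.

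Let $d(S)$ be the number of directions determined by $S$, and put $\kappa^*=d(S)-\binom{k+1}2-\sigma k$. Let $J$ be the number of non-primitive pairs $\pm gv$ in $A_0$. By (4.2),
$$\kappa_s(S,A_0)\le\kappa^*,\qquad\kappa_c(S,A_0)\le\kappa^*+J.$$
Moreover, each pair counted by $J$ has $m_v\ge\Delta-\Delta/g-1$. All $O(1)$ terms below are absolute.

**Prisms.** Here $4\nmid\Delta$, and
$$d(S)\le1+\sum_{t<t'}(\ell_t+\ell_{t'}+1)=1+(k-1)\Delta+\tbinom k2.$$
Hence $\kappa^*\le1-\Delta$.

If all non-primitive vectors of $A_0$ are parallel to $u$, then $J\le\Delta-1$. Otherwise, for any other non-primitive $gv\in A_0$, the bound on $m_v$ forces $g=2$. It also forces $v$ to join two fibres of length $\Delta/2+O(1)$, matching all but $O(1)$ of their points. There are $O(1)$ such vectors $v$. The presence of $2v$ allows $ju\in A_0$ only for $|j|\le\Delta/2$, so $J\le\Delta/2+O(1)$. In both cases, $\kappa_c(S,A_0)\le0$ for large Δ.

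**Directions in the sets of Lemma 13.** Let $S_0$ be the union of the fibres with $a_t\ne0$, and let $k_0=\dim S_0$. If $z=1$, the extra fibre adds $p+q+2(k_0+1)$ directions. So for both $z=0$ and $z=1$,
$$\kappa^*=d(S_0)-\tbinom{k_0+1}2-(p+q)k_0.$$

Put $\rho(x)=\max(|\omega|,|x|/2)$. Two intervals of lengths $x,y$, with centres $|\omega|$ apart, lie in an interval of length $(x+y)/2+\rho(x-y)$.

In the square case, count the direction $u$, the differences over the two diagonals, and the differences over the two side directions. This gives
$$d(S_0)\le2(p+q)+5+\rho(p'+q')+\rho(p'-q').$$

In the three-row case, adjacent rows give at most $q+p/2+\rho(p')+1$ directions. The $p+1$ differences between the outer rows lie alternately inside and outside $2L$. Those inside $2L$ give no new direction, since the midpoints belong to $S$. Let β be the number outside $2L$. If $p$ is odd, then $\beta=(p+1)/2$. If $p$ is even, the extreme differences are congruent to $(\omega+p'/2+q)u$ modulo $2L$. Then $\beta=p/2+1$ if $\omega+p'/2+q$ is odd, and $\beta=p/2$ otherwise.

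In both cases we obtain
$$\kappa^*\le-(p+q)-1+E,\qquad E=\begin{cases}\rho(p'+q')+\rho(p'-q')&\text{(square)},\\ \rho(p')+\beta-p/2&\text{(three rows).}\end{cases}$$
By (5.1), there are two possibilities.

* **$z=\epsilon$.** Then $\omega=p'=q'=0$, and $p=q$ is even. So $E=0$. This gives $\kappa^*\le-\Delta-1$ if $4\mid\Delta$, and $\kappa^*\le1-\Delta$ otherwise.
* **$z=0$ and $\epsilon=1$.** Then $\kappa^*\le E-\Delta$ and $E\le2$. If $E<2$, integrality gives $\kappa^*\le1-\Delta$. If $E=2$, then $(|\omega|,p',q')$ is $(1,0,0)$, $(0,2,0)$ or $(0,0,2)$. It follows that $p$ and $q$ are even; in the three-row case this uses the parity condition for β. Then (5.1) gives $p=q$, so $\Delta\equiv1\pmod4$ and $\kappa^*\le2-\Delta$.

Together with the bound for prisms, these bounds match the examples of §2. This proves the formula for $s(\Delta,r)$.

**Non-primitive vectors in the sets of Lemma 13.** Since $\delta(T)\ge2$, at most $\Delta/2$ pairs of $A_0$ are parallel to $u$. By (5.1), the fibres of $S_0$ have length $\Delta/4+O(1)$, except that a middle row has length $\Delta/2+O(1)$.

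A vector $v$ not parallel to $u$ joins at most two pairs of fibres, so $m_v\le\Delta/2+O(1)$. If $gv\in A_0$ with $g\ge2$, it follows that $g=2$ and that $v$ joins two pairs of fibres. In each pair, $v$ matches all but $O(1)$ points of the shorter fibre. Up to sign, there are $O(1)$ such $v$ in the square case, and at most $\Delta/4+O(1)$ in the three-row case. Hence
$$\kappa_c(S,A_0)\le\begin{cases}-\Delta/2+O(1)&\text{(square)},\\-\Delta/4+O(1)&\text{(three rows).}\end{cases}$$
For large Δ with $4\nmid\Delta$, both bounds are negative. Therefore $\kappa_c(\Delta)=0$.

For large $\Delta=4m$, there are no optimal prisms, and the square case is worse than $H_m$. In the three-row case, (5.1) gives row lengths $m,2m,m$ and $z=\omega=0$. So $S$ is an integral affine image of $H_m$, and the map is unimodular because $\delta(H_m)=\Delta$.

The inequalities $|\det(d,x)|\le\Delta$, for the vertices $d$ of $\operatorname{conv}(H_m-H_m)$, define exactly that hexagon. All its lattice points lie in $H_m-H_m$. Hence $A_0\subset H_m-H_m$, and $\kappa_c(\Delta)=-m-1$. This completes the proof of Theorem 2. ∎
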